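\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fw}{\mathfrak w}
\newcommand{\CA}{\mathcal A}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\wh}{\widehat}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lbb}{[\![}
\newcommand{\rbb}{]\!]}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{Quantization of cotangent Lie algebras by a single conjugation}
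\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abedin and Niu on the quantization of
$\fd\lbb t\rbb$, where $\fd=\fg\ltimes\fg^*$ is a cotangent Lie algebra. Inside a
larger algebra, the whole coproduct is conjugation by one solution of the pentagon
equation. Multiplicativity is then automatic, and coassociativity and the twisting
equations take one line each. The same element gives a short proof of their theorem
on the spectral $R$-matrix, without vertex algebras.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Fix a finite-dimensional complex Lie algebra $\fg$, with cotangent Lie algebra
$\fd=\fg\ltimes\fg^*$, and write $\CO=\C\lbb t\rbb$ and $\CK=\C(\!(t)\!)$. The
\emph{$\epsilon$-grading} places $\fg$ in degree $0$, $\fg^*$ in degree $2$ and
$\hbar$ in degree $-2$. For dual bases $\{I_a\}\subset\fg$ and $\{I^a\}\subset\fg^*$,
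Yang's $r$-matrix is
\[
\gamma=\frac{\sum_a (I_a\otimes I^a+I^a\otimes I_a)}{t_1-t_2}.
\]
An \emph{$\epsilon$-graded $r$-matrix} is a skew-symmetric solution
$\rho\in\gamma+(\fg\otimes\fg^*+\fg^*\otimes\fg)\lbb t_1,t_2\rbb$ of the classical
Yang--Baxter equation. It defines the cobracket
$\delta_\rho(y)=[\rho,\,y\otimes1+1\otimes y]$ on $\fd(\CO)=\fd\otimes\CO$. Let
\[
\wh U=\varprojlim_N U\big(\fd(\CO)/t^N\fd(\CO)\big)
\]
be the completed enveloping algebra. We reprove the main theorem of \cite{AN}, which
is stated there for simple $\fg$.

\begin{Thm}[{\cite[Theorem 1.1]{AN}}]\label{Thm:main}
There is a topological $\C\lbb\hbar\rbb$-algebra $\CA_\hbar(\fd)$, isomorphic to
$\wh U\lbb\hbar\rbb$ as a module and defined without reference to an $r$-matrix, on
which every $\epsilon$-graded $r$-matrix $\rho$ defines a topological Hopf algebra
structure $\CA_\hbar(\fd,\rho)$. The following hold.
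\begin{enumerate}
\item The reduction of $\CA_\hbar(\fd,\rho)$ modulo $\hbar$ is the Hopf algebra $\wh U$.
\item The coproduct satisfies
$\Delta_{\rho,\hbar}-\Delta^{\op}_{\rho,\hbar}=\hbar\delta_\rho+O(\hbar^2)$.
\item All structure maps preserve the $\epsilon$-grading.
\item For any two such $r$-matrices $\rho_1,\rho_2$ there is an invertible
$F\in\CA_\hbar(\fd)\otimes\CA_\hbar(\fd)$ with
\begin{equation}\label{eq:twist}
F\Delta_{\rho_1,\hbar}F^{-1}=\Delta_{\rho_2,\hbar},\qquad
(\Delta_{\rho_2,\hbar}\otimes1)(F)F^{12}=(1\otimes\Delta_{\rho_2,\hbar})(F)F^{23}.
\end{equation}
\item The Hopf structure and $F$ can be evaluated at every $\hbar=\xi\in\C$.
\end{enumerate}
\end{Thm}

As in \cite[Section 3.1.4]{AN}, evaluation takes place in the completion with respect
to the degree in $\fg^*(\CO)$.

The proof runs as follows. At $\hbar=1$, our algebra is generated by $\fg(\CO)$ and by
the functions $f$ on the formal affine Grassmannian. We enlarge it by allowing all of
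$\fg(\CK)$. The larger algebra has an obvious coassociative homomorphism
\[
\lambda(f)=1\otimes f,\qquad \lambda(y)=y\otimes1+1\otimes y\quad(y\in\fg(\CK)).
\]
Each $\rho$ gives a Drinfeld twist $E_\rho$ for $\lambda$, and we put
\begin{equation}\label{eq:idea}
\Delta_\rho=E_\rho^{-1}\,\lambda\,E_\rho,\qquad F=E_{\rho_2}^{-1}E_{\rho_1}.
\end{equation}
The one real calculation is Lemma \ref{Lem:E}. It shows that $E_\rho$ is a twist and
that $\Delta_\rho$ and $F$ land in the smaller algebra. The parameter $\hbar$ is
inserted afterwards by rescaling.

The element $E_\gamma$ also gives the spectral $R$-matrix. Let $Y^\circ_\hbar(\fd)$ be
the $\C\lbb\hbar\rbb$-subalgebra of $\CA_\hbar(\fd,\gamma)$ generated by $\fd[t]$, and
let $\tau_z$ be its automorphism induced by $t\mapsto t+z$.

\begin{Thm}[{\cite[Theorem 1.4]{AN}}]\label{Thm:R}
There is an invertible
$R(z)\in(Y^\circ_\hbar(\fd)\otimes Y^\circ_\hbar(\fd))\lbb z^{-1}\rbb$ such that
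\begin{gather}
(\tau_z\otimes1)\Delta^{\op}_{\gamma,\hbar}(a)
=R(z)\,(\tau_z\otimes1)\Delta_{\gamma,\hbar}(a)\,R(z)^{-1}
\qquad(a\in Y^\circ_\hbar(\fd)),\label{eq:intertwine}\\
R^{12}(z_1)R^{13}(z_1+z_2)R^{23}(z_2)=R^{23}(z_2)R^{13}(z_1+z_2)R^{12}(z_1).
\label{eq:YBE}
\end{gather}
\end{Thm}

The only outside result used in either proof is the Poincar\'e--Birkhoff--Witt (PBW)
theorem. We do not revisit the uniqueness theorem or the geometric results of \cite{AN}.

\subsection{Relation to earlier work}

The Hopf algebras, twists and $R$-matrix below are those of Abedin and Niu \cite{AN}.
So are the element $E_\rho$, the formula for $F$, and the use of conjugation by
$E_\rho$ to define the coproduct \emph{on $\fg(\CO)$}. Our computations of
coassociativity and of the cocycle identity also follow theirs. In \cite{AN}, however,
the coproduct of functions has a separate definition. One must then verify that the two
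definitions respect the cross relations, that $F$ intertwines the coproducts of
functions, and that an explicit antipode reverses commutators. This is done with the
identities for the two actions of a matched pair. The construction is developed further
in \cite{AN2,AN3,Ze}, where it is again described through these actions. Here
\eqref{eq:idea} covers the whole algebra, so the first two verifications disappear, and
a geometric series replaces the third. No matched pair identity is used. We also supply
the continuity arguments, which \cite{AN} leaves implicit.

The ingredients are classical. At $\hbar=1$ the Hopf algebra is a bicrossproduct in the
sense of Takeuchi and Majid \cite{Ta81,Ma}. Obtaining a coproduct
$f\mapsto E^{-1}(1\otimes f)E$ from the pentagon equation is the basic device of
Baaj and Skandalis \cite{BS}; for algebraic versions see \cite{Ka,Mi}. The series for
the antipode is Takeuchi's \cite{Ta71}, and the rescaling is an instance of the quantum
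duality principle \cite{Dr,Ga}. Quantizations and twists of arbitrary Lie bialgebras are
constructed in \cite{EK,EH,Se}, but by means of an associator, which we do not need.

In \cite{AN}, Theorem \ref{Thm:R} is deduced from a meromorphic coproduct dual to the
vertex algebra $V_0(\fg)$. We instead factor a loop with two poles in both orders. This
is a familiar source of set-theoretic solutions of the Yang--Baxter equation \cite{GV}.
Loops with several poles also underlie the factorization structure in \cite{AN3}.

\subsection{Structure of the paper}

Section \ref{sec:classical} describes the classical data. Section \ref{sec:quant}
proves Theorem \ref{Thm:main}, and Section \ref{sec:R} proves Theorem \ref{Thm:R}.

\section{Cotangent Lie algebras}\label{sec:classical}

In this section we translate an $r$-matrix into a splitting of $\fg(\CK)$ and introduce
the ring of functions on which $\fg(\CK)$ acts. Throughout,
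\[
\fp=\fg(\CK),\qquad \fk=\fg(\CO),\qquad \fk_N=t^N\fk,\qquad L=\fg^*(\CO).
\]
Thus $\fd(\CO)=\fk\ltimes L$. The residue pairing $\langle\,,\rangle$ on $\fd(\CK)$
identifies the $\fk$-module $L$ with $(\fp/\fk)^*$.

\subsection{Classical $r$-matrices and splittings}

We recall the standard passage to a Manin triple \cite{Dr}. Expand
$\rho=\sum_je^j\otimes e_j$ in powers of $t_2$, where $e_j$ runs over the elements
$I_at^n$ and $I^at^n$ with $n\ge0$. The $e^j$ are dual to the $e_j$ and span an
$\epsilon$-graded complement $M$ of $\fd(\CO)$ in $\fd(\CK)$. Skew-symmetry of $\rho$
says that $M$ is isotropic. The classical Yang--Baxter equation reads
\[
\sum_{i,j}[e^i,e^j]\otimes e_i\otimes e_j=\sum_je^j\otimes\delta_\rho(e_j).
\]
Hence $M$ is a subalgebra and
$\langle\delta_\rho(y),m\otimes m'\rangle=\langle y,[m,m']\rangle$ for $m,m'\in M$.

Put $W=M\cap\fp$, so that $\fp=W\oplus\fk$ is a splitting into subalgebras. The
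cobracket is skew-symmetric and has $\epsilon$-degree $2$. It is therefore determined by
\begin{equation}\label{eq:delta}
\langle\delta_\rho(\ell),w\otimes w'\rangle=\langle\ell,[w,w']\rangle,\qquad
\big(\langle\,\cdot\,,w\rangle\otimes1\big)\delta_\rho(x)=[x,w]_\fk
\end{equation}
for $\ell\in L$, $x\in\fk$ and $w,w'\in W$. Here $[x,w]_\fk$ is the $\fk$-component of
$[x,w]$, and the second formula uses invariance of the pairing and isotropy of $M$. For
$\rho=\gamma$ the complement is $W_0=t^{-1}\fg[t^{-1}]$.

\subsection{Functions on the formal quotient}

Let $U=U(\fp)$ and $H=U(\fk)$ be the ordinary, uncompleted enveloping algebras, and let
$V=U/U\fk$. We write $\bar u\in V$ for the class of $u\in U$, and $v_0=\bar1$. The
coproduct of $U$ descends to $V$; we use Sweedler notation with the sum omitted. The dual
$B=V^*$ is a commutative algebra on which $\fp$ acts by the derivations
$(y\cdot f)(v)=-f(yv)$.

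By PBW, symmetrization is a coalgebra isomorphism $\mathrm{Sym}(W_0)\cong V$. So $B$
consists of all formal sums of monomials $\ell^\alpha$ in the variables $I^at^n$,
$n\geq0$. Give $I^at^n$ \emph{degree} $1$ and \emph{weight} $n+1$. There are finitely
many monomials of each weight. Let $B_{\ge d}$ be the ideal of series with all terms of
degree $\ge d$, and $\fb_N$ the ideal of series with all terms of weight $>N$.

The derivation $I_at^n$ shifts weight by $n$, for every $n\in\mathbb Z$. Moreover
$\fk\cdot B\subset B_{\ge1}$, because $\fk v_0=0$. Consequently
\begin{equation}\label{eq:stable}
\fk\cdot B_{\ge d}\subset B_{\ge d},\qquad \fk\cdot\fb_N\subset\fb_N,\qquad
\fk_N\cdot B\subset\fb_N .
\end{equation}
The induced action of $\fk$ on $B_{\ge1}/B_{\ge2}=(\fp/\fk)^*=L$ is the coadjoint one.

\section{Quantization of cotangent Lie algebras}\label{sec:quant}

In this section we prove Theorem \ref{Thm:main}. We construct the Hopf algebra and the
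twists at $\hbar=1$, then insert $\hbar$ and compute the classical limit.

\subsection{The algebra and its enlargement}

Let $D=\Hom(V,U)$ be the space of formal sums $\sum\ell^\alpha u_\alpha$ with
$u_\alpha\in U$. Give it the topology of coefficientwise convergence, with $U$ discrete.
Multiply using the products of $B$ and $U$ and the rule $[y,f]=y\cdot f$. This product is
well defined and continuous, since each $u_\alpha$ lowers weight by a bounded amount. It
is associative because the smash product $B\#U$ is dense.

Let $A\subset D$ be the closed subalgebra of sums with all $u_\alpha\in H$. It is
topologically generated by $B$ and $\fk$. By \eqref{eq:stable}, it has quotient algebras
\[
A/\fa_N=(B/\fb_N)\#U(\fk/\fk_N),
\]
where $\fa_N$ is the closure of $\fb_NA+A\fk_N$. Put $\wh A=\varprojlim A/\fa_N$, and
keep the name $\fa_N$ for the corresponding ideals of $\wh A$. The elements of $\wh A$
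are the formal sums $\sum\ell^\alpha h_\alpha$ with $h_\alpha$ in
$\wh H=\varprojlim U(\fk/\fk_N)$. Tensor powers of $B$, $D$, $A$, $\wh A$ and $\wh U$
are always completed: the $n$-th power is the same object built from $\fg^{\oplus n}$.

The formulas $\lambda(f)=1\otimes f$ and $\lambda(y)=y\otimes1+1\otimes y$, for $f\in B$
and $y\in\fp$, respect the relation $[y,f]=y\cdot f$. They define a continuous
homomorphism $\lambda\colon D\to D\otimes D$ with
\[
(\lambda\otimes1)\lambda=(1\otimes\lambda)\lambda=:\lambda^{(2)} .
\]
Nothing so far depends on an $r$-matrix.

\subsection{Coproduct and twisting}

Let $W$ be a subalgebra with $\fp=W\oplus\fk$. By PBW, $u\mapsto\bar u$ is a coalgebra
isomorphism $U(W)\to V$. Denote its inverse by
\[
E=E_W\colon V\longrightarrow U(W)\subset U .
\]
We regard linear maps $V\to D$ as elements of $B\otimes D\subset D\otimes D$, where they
multiply by convolution. Then $E$ is invertible, with $E^{-1}(v)=S(E(v))$ for the
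antipode $S$ of $U$.

\begin{Thm}\label{Thm:one}
The formula $\Delta_W(a)=E_W^{-1}\lambda(a)E_W$ for $a\in A$ extends to a topological
Hopf algebra structure on $\wh A$. For two complements $W_1,W_2$, the element
$F=E_{W_2}^{-1}E_{W_1}$ is invertible in $A\otimes A$ and satisfies \eqref{eq:twist} for
the coproducts $\Delta_{W_1}$ and $\Delta_{W_2}$.
\end{Thm}

The proof rests on the next lemma. Let $\pi\colon U=U(W)H\to H$ be the map
$uh\mapsto\varepsilon(u)h$, where $\varepsilon$ is the counit.

\begin{Lem}\label{Lem:E}
Let $f\in B$ and $x\in\fk$, and let $W'$ be a second complement.
\begin{enumerate}
\item $E^{-1}\lambda(f)E$ is the element $v\otimes v'\mapsto f(E(v)v')$ of $B\otimes B$.
\item $E^{-1}\lambda(x)E=x\otimes1+\phi(x)$, where $\phi(x)\colon V\to H$ is
$v\mapsto\pi(xE(v))$.
\item $E^{-1}E_{W'}=\pi\circ E_{W'}$.
\item $(\lambda\otimes1)(E)E^{12}=(1\otimes\lambda)(E)E^{23}$.
\end{enumerate}
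\end{Lem}

\begin{proof}
1. Put $u=E(v)$. As a map $V\to D$, the element $E^{-1}(1\otimes f)E$ sends $v$ to
$S(u_{(1)})fu_{(2)}=S(u)\cdot f$. This is the function $v'\mapsto f(uv')$.

2 and 3. Every $u\in U$ satisfies
\begin{equation}\label{eq:factor}
u=E(\overline{u_{(1)}})\,\pi(u_{(2)}),
\end{equation}
as one sees by taking $u$ to be a product of an element of $U(W)$ and an element of $H$.
For $u=E_{W'}(v)$ this gives $E_{W'}=E\cdot(\pi\circ E_{W'})$, which is 3. For $u=xE(v)$
it gives
\[
xE(v)=E(xv)+E(v_{(1)})\,\pi(xE(v_{(2)})).
\]
Since $[x\otimes1,E]$ is the map $v\mapsto-E(xv)$, this equation says
$\lambda(x)E=E\,(x\otimes1+\phi(x))$.

4. We have $(\lambda\otimes1)(E)=E^{23}$. We also have $(1\otimes\lambda)(E)=E^{12}E^{13}$,
because $E$ is a coalgebra map. So the claim is the pentagon equation
$(E^{12})^{-1}E^{23}E^{12}=E^{13}E^{23}$. By 1, its left side is the map
$v\otimes v'\mapsto E(E(v)v')$. Its right side is $v\otimes v'\mapsto E(v)E(v')$. Both
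values lie in $U(W)$ and have the same class in $V$, so they agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:one}]
\emph{Coproduct.} The map $\Delta=\Delta_W$ is a continuous algebra homomorphism by its
definition. It sends $A$ into $A\otimes A$ by parts 1 and 2 of the lemma. Let $\Theta$ be
the common value in part 4. Then
\[
(\Delta\otimes1)\Delta(a)=\Theta^{-1}\lambda^{(2)}(a)\,\Theta=(1\otimes\Delta)\Delta(a).
\]

\emph{Twist.} By part 3, $F^{\pm1}\in A\otimes A$. The equation
$F\Delta_{W_1}F^{-1}=\Delta_{W_2}$ is immediate from the definitions, and
\[
(\Delta_{W_2}\otimes1)(F)F^{12}
=(E_{W_2}^{12})^{-1}(\lambda\otimes1)(E_{W_2}^{-1}E_{W_1})\,E_{W_1}^{12}
=\Theta_{W_2}^{-1}\Theta_{W_1}.
\]
The same computation gives $(1\otimes\Delta_{W_2})(F)F^{23}=\Theta_{W_2}^{-1}\Theta_{W_1}$.

\emph{Extension to $\wh A$.} Fix $k$. The composite $A\to(A/\fa_k)^{\otimes2}$ has open
kernel, so it kills $\fb_N$ for large $N$. For each $u\in U$ we have
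$\fk_Nu\subset U\fk_k$ when $N$ is large, and $\pi(U\fk_k)\subset H\fk_k$. Only finitely
many coefficients of $\phi(x)$ survive modulo $\fb_k$, so by part 2 the composite also
kills $\fk_N$ for large $N$. Hence it kills some $\fa_N$, and $\Delta$ extends to $\wh A$.

\emph{Counit.} Taking the constant term is a homomorphism $q\colon\wh A\to\wh H$. Put
$\varepsilon=\varepsilon_H\circ q$. We have
\begin{equation}\label{eq:counit}
\Delta(f)(v\otimes v_0)=\Delta(f)(v_0\otimes v)=f(v),\qquad \phi(x)(v_0)=x,\qquad
\varepsilon_H\circ\phi(x)=0 .
\end{equation}
These identities show, on generators, that $\varepsilon$ is a counit and that $q$ is a map
of bialgebras.

\emph{Antipode.} Work in the convolution algebra of continuous endomorphisms of $\wh A$,
whose unit is $\varepsilon$. Let $\sigma=S_H\circ q$. As $q$ is a bialgebra map,
$\nu=\varepsilon-\id*\sigma$ takes values in $\ker q$. So $\nu^{*n}$ takes values in the
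closure of $(\ker q)^n$, which lies in $\fa_{n-1}$. Therefore
$S=\sigma*\sum_{n\ge0}\nu^{*n}$ is a continuous right inverse of $\id$. A left inverse is
obtained in the same way, so $S$ is an antipode.
\end{proof}

\subsection{Insertion and evaluation of $\hbar$}

Let $\wh U_d\subset\wh U$ be the part of $\epsilon$-degree $2d$. By PBW it consists of the
sums $\sum\ell^\alpha h_\alpha$ over monomials of degree $d$, with $h_\alpha\in\wh H$. So
$\wh A=\prod_{d\ge0}\wh U_d$ as a topological vector space. Put
$\wh A_{\ge d}=\prod_{e\ge d}\wh U_e$, which is $\wh A$ for $d\le0$. For $d>0$ it is the
closure of $(\ker q)^d$. Since $(q\otimes q)\Delta=\Delta_Hq$ and $qS=S_Hq$, every
structure map $\varphi$ of $\wh A$ preserves this filtration. Thus
$\varphi=\sum_{j\ge0}\varphi_j$, where $\varphi_j$ raises the degree by $j$. Similarly
$F=\sum_{j\geq0} F_j$ with $F_j$ of degree $j$. We define
\begin{equation}\label{eq:rescale}
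\varphi_\hbar=\sum_{j\geq0}\hbar^j\varphi_j,\qquad F_\hbar=\sum_{j\geq0}\hbar^jF_j .
\end{equation}

These formulas make sense on the span $\CR$ of the homogeneous elements of
$\wh U\lbb\hbar\rbb$. Indeed, the elements of $\epsilon$-degree $2d$ are exactly the series
\[
[a]_d=\sum_{e\ge d}\hbar^{e-d}a_e,\qquad a=\sum a_e\in\wh A_{\ge d},
\]
and \eqref{eq:rescale} says that $[a]_d[a']_{d'}=[aa']_{d+d'}$,
$\Delta_\hbar[a]_d=[\Delta a]_d$, $S_\hbar[a]_d=[Sa]_d$ and $F_\hbar=[F]_0$. In other
words, $\CR$ is the Rees algebra of $\wh A$, and every identity of Theorem \ref{Thm:one}
holds in $\CR$ and its analogues for $\fg^{\oplus n}$.

It remains to pass to $\wh U\lbb\hbar\rbb$. Let $J_N$ be the kernel of
$\wh U\to U(\fd(\CO)/t^N\fd(\CO))$. The subspaces
$J_N\lbb\hbar\rbb+\hbar^N\wh U\lbb\hbar\rbb$ define the topology of $\wh U\lbb\hbar\rbb$,
and $\CR$ is dense.

\begin{Lem}\label{Lem:cont}
The maps $\varphi_\hbar$ extend continuously from $\CR$ to $\wh U\lbb\hbar\rbb$.
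\end{Lem}

\begin{proof}
Give each homogeneous component of $\CR$ the topology of $\wh A_{\ge d}$. Let $\CI_N$ be
the componentwise closure of $[\fb_N]_1\CR+\CR\fk_N$. It is a two-sided ideal, because by
\eqref{eq:stable} the topological generators $\fk$ and $[B_{\ge1}]_1$ of $\CR$ normalize
$[\fb_N]_1+\fk_N$. Let $\CJ_N=\CR\cap(J_N\lbb\hbar\rbb+\hbar^N\wh U\lbb\hbar\rbb)$. We
claim that
\[
\CJ_N\subset\CI_N+\hbar^N\CR,\qquad \CI_{N^2}\subset\CJ_N .
\]
The first inclusion follows from PBW and $t^NL\subset\fb_N$. For the second, every term of
an element of $[\fb_{N^2}]_1$ is a multiple of $\hbar^{s-1}\ell^\beta$, where $\ell^\beta$
has $s$ factors of total weight $>N^2$. Either $s>N$, or some factor lies in $t^NL$. Left
multiplication by such a term and right multiplication by $\fk_{N^2}$ preserve the normal
order $\ell^\alpha h$, so both land in $\CJ_N$.

Hence the ideals $\CI_N+\hbar^N\CR$ define the topology of $\CR$, and the product extends.
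The same holds for $\fg^{\oplus n}$.

Now let $\varphi$ be $\Delta$, $S$ or $\varepsilon$, and fix $k$. By continuity on $\wh A$,
for large $N$ the map $\varphi$ sends $\fk_N$ into the ideal $\fa_k$ of its target, and
$\fb_N$ into $\fa_k\cap\wh A_{\ge1}$. Both $[\fa_k]_0$ and $[\fa_k\cap\wh A_{\ge1}]_1$ lie
in $\CI_k$. Since $\varphi_\hbar$ is a homomorphism or an antihomomorphism and is
continuous on each component, we get $\varphi_\hbar(\CI_N)\subset\CI_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $\CA_\hbar(\fd)$ be the completion $\wh U\lbb\hbar\rbb$ of $\CR$. Its construction as
an algebra involves no $r$-matrix. Given $\rho$, take the complement $W$ from
Section \ref{sec:classical} and use \eqref{eq:rescale}. The Hopf axioms and
\eqref{eq:twist} hold by Theorem \ref{Thm:one} and Lemma \ref{Lem:cont}, and the maps
\eqref{eq:rescale} are homogeneous. This proves 3 and 4.

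For $x\in\fk$ and $\ell\in L$, the commutator $[x,\ell]=x\cdot\ell$ agrees with the
coadjoint action modulo $B_{\ge2}$. By \eqref{eq:counit}, both $x$ and $\ell$ are primitive
modulo $\hbar$. This proves 1.

The coefficient of $\hbar$ in the coproduct is read off from Lemma \ref{Lem:E}. For
$w,w'\in W$,
\[
(\Delta\ell-\Delta^{\op}\ell)(\bar w\otimes\bar w')
=\ell(\overline{ww'-w'w})=\langle\ell,[w,w']\rangle,
\qquad
\phi(x)(\bar w)=\pi(wx+[x,w])=[x,w]_\fk .
\]
These are the formulas \eqref{eq:delta}. So 2 holds on $\fd(\CO)$, and it extends to
products by multiplicativity.

Finally, put $\hbar=\xi$ in \eqref{eq:rescale}. Each degree receives finitely many
contributions, so the series converge on $\wh A=\prod_d\wh U_d$ to continuous maps. The
Hopf axioms and \eqref{eq:twist} persist, since they hold for each power of $\hbar$. This
proves 5.
\end{proof}

\begin{Rem}
Parts 1 and 2 of Lemma \ref{Lem:E} recover the formulas that define the coproduct in
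\cite[Theorem 3.5]{AN}. So we have constructed the same Hopf algebras.
\end{Rem}

\subsection{Specializations}

Let $Y\subset A$ be the subalgebra generated by $\fg[t]$ and the variables $I^at^n$. It is
graded by weight, with $I_at^n$ of weight $n$. The algebra $Y^\circ_\hbar(\fd)$ is the
$\C\lbb\hbar\rbb$-span of the elements $[a]_d$ with $a\in Y\cap\wh A_{\ge d}$. The first
two parts of the following proposition are needed in Section \ref{sec:R}.

\begin{Prop}\label{Prop:special}
\begin{enumerate}
\item For $\rho=\gamma$, the algebras $Y$ and $Y_\hbar^\circ(\fd)$ are Hopf subalgebras,
with uncompleted tensor products.
\item If $\rho$ depends only on $t_1-t_2$, then $T=\partial_t$ is a derivation and a
coderivation of $\CA_\hbar(\fd,\rho)$. It is locally nilpotent on $Y^\circ_\hbar(\fd)$.
\item If $\rho-\gamma$ is a polynomial, then the $\hbar$-adic completion of
$Y_\hbar^\circ(\fd)$ is a Hopf subalgebra of $\CA_\hbar(\fd,\rho)$.
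\end{enumerate}
\end{Prop}

\begin{proof}
1. The complement $W_0$ is graded by powers of $t$. So the formulas of Lemma \ref{Lem:E}
preserve weight, and on generators of $Y$ they give finite sums in $Y\otimes Y$. The series
for $S$ is finite on $Y$, since $\nu^{*n}$ kills weights $<n$.

2. The equation $(\partial_{t_1}+\partial_{t_2})\rho=0$ gives $\partial_tW\subset W$. Let
$T$ act on $D$ by $\partial_t$ on $U$ and by $(Tf)(v)=-f(\partial_tv)$ on $B$. It is a
derivation that acts on the variables $I^at^n$ as $\partial_t$, so it lowers weight. It is
compatible with $\lambda$, and $(T\otimes1+1\otimes T)E=0$ because $E$ commutes with
$\partial_t$. Hence it is a coderivation for $\Delta$.

3. Here $W\subset\fg[t^{\pm1}]$, and $W$ contains an ideal $t^{-N}\fg[t^{-1}]$ of $W_0$.
The map $\pi$ vanishes on $WU$. So the twist $E_W^{-1}E_{W_0}=\pi\circ E_{W_0}$ involves
only finitely many variables and has coefficients in $U(\fg[t])$. Thus each $F_j$ lies in
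$Y\otimes Y$, and the claim follows from 1.
\end{proof}

\section{Quantum $R$-matrix}\label{sec:R}

In this section $\rho=\gamma$, and we prove Theorem \ref{Thm:R}. We work in $Y$ at
$\hbar=1$. The maps $a\mapsto[a]_d$ then restore $\hbar$ in every identity. By
Proposition \ref{Prop:special}, $\tau_z=e^{zT}$ commutes with $\Delta$, in the sense that
$\Delta\tau_z=(\tau_z\otimes\tau_z)\Delta$.

\subsection{Definition of the $R$-matrix}

In our coordinates, $E=\exp\big(\sum_{a,n}I^at^n\otimes I_at^{-n-1}\big)$. Substituting
$t-z$ for $t$ in the second factor and expanding in $z^{-1}$ gives
\[
G(z)=\exp\left(\frac{\sum_aI^a\otimes I_a}{t_2-t_1-z}\right)\in(Y\otimes Y)\lbb z^{-1}\rbb .
\]
The coefficient of $z^{-m}$ has weight $m$. We put
\[
R(z)=G^{21}(-z)^{-1}G(z).
\]
This is the $R$-matrix of \cite{AN}, where $G(z)^{-1}$ is called $R_s(z)$.

Let $\Lambda$ be $\C[z_1,z_2,z_3]$ with the differences $z_i-z_j$ inverted. We compute in
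the algebras
\[
Y_n=\prod_{m\ge0}(Y^{\otimes n})_m\otimes\Lambda,
\]
where $m$ is the total weight. An identity in $Y_n$ is an identity of rational functions in
each weight, so it does not depend on a choice of expansion. For $i\ne j$, let
$\iota_{ij}\colon U(\fg[t^{\pm1}])\to Y_1$ be the homomorphism given by
$t\mapsto t+z_j-z_i$ and expansion in powers of $t$. Write $G^{ij}$ for
$G(z_i-z_j)=(1\otimes\iota_{ij})(E)$ placed in the factors $i,j$, and put
$R^{ij}=(G^{ji})^{-1}G^{ij}$.

\subsection{Loops with two poles}

Let $\fw$ be the $\Lambda$-span of the functions $x(t-z_i)^{-n}$ with $x\in\fg$,
$i\in\{1,2\}$ and $n\ge1$. By partial fractions it is a Lie algebra. Let $E_i(v)\in U(\fw)$
be $E(v)$ with $t$ replaced by $t-z_i$.

\begin{Lem}\label{Lem:two}
Let $\psi\colon U(\fw)\to\Lambda$ be $\Lambda$-linear. Define
$\psi_{12},\psi_{21}\in\Hom(V\otimes V,\Lambda)\subset Y_2$ by
\[
\psi_{12}(v\otimes v')=\psi\big(E_1(v)E_2(v')\big),\qquad
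\psi_{21}(v\otimes v')=\psi\big(E_2(v')E_1(v)\big).
\]
Then $R^{12}\psi_{12}=\psi_{21}R^{12}$.
\end{Lem}

\begin{proof}
Let $\fw$ act on $V\otimes V\otimes\Lambda$ through its Laurent expansions at $z_1$ and
$z_2$. Regular loops kill $v_0$, so
\[
E_1(v)E_2(v')\,(v_0\otimes v_0)=v_{(1)}\otimes\iota_{12}(E(v_{(2)}))\,v'=:g(v\otimes v').
\]
The map $g$ is invertible, because $E$ is. By PBW, $v\otimes v'\mapsto E_1(v)E_2(v')$ is an
isomorphism onto $U(\fw)$. Hence $u\mapsto u(v_0\otimes v_0)$ identifies $U(\fw)$ with
$V\otimes V\otimes\Lambda$. This turns $\psi$ into a functional $\tilde\psi$ with
$\psi_{12}=\tilde\psi\circ g$.

The computation of Lemma \ref{Lem:E}.1, applied to $G^{12}$ in place of $E$, gives
$(G^{12})^{-1}(f\otimes f')G^{12}=(f\otimes f')\circ g$ for polynomials $f,f'\in B$. By
continuity,
\[
\psi_{12}=(G^{12})^{-1}\,\tilde\psi\,G^{12}.
\]
The definition of $\tilde\psi$ does not use an ordering of the two poles. So we also have
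$\psi_{21}=(G^{21})^{-1}\tilde\psi\,G^{21}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:R}]
\emph{The intertwining relation.} We check on generators of $Y$ that
\begin{equation}\label{eq:RDelta}
R^{12}\cdot(\tau_{z_1}\otimes\tau_{z_2})\Delta(a)
=(\tau_{z_1}\otimes\tau_{z_2})\Delta^{\op}(a)\cdot R^{12}.
\end{equation}

Let $a=f\in B$ be a polynomial, viewed as a functional on $U(W_0)\cong V$ that vanishes in
large weight. Let $\psi$ be expansion at $t=\infty$ followed by $f$. The expansion of
$E_i(v)$ is $e^{-z_i\partial_t}E(v)$. So Lemma \ref{Lem:E}.1 gives
$\psi_{12}=(\tau_{z_1}\otimes\tau_{z_2})\Delta(f)$ and
$\psi_{21}=(\tau_{z_1}\otimes\tau_{z_2})\Delta^{\op}(f)$, and \eqref{eq:RDelta} is
Lemma \ref{Lem:two}.

Let $a=x\in\fg[t]$. In the identity $E\,\Delta(\tau_{z_1}x)=\lambda(\tau_{z_1}x)\,E$, all
second tensor factors lie in $U(\fg[t^{\pm1}])$. Apply $1\otimes\iota_{12}$, and note that
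$\iota_{12}=\tau_{z_2-z_1}$ on $U(\fg[t])$. This gives
\[
G^{12}\cdot(\tau_{z_1}\otimes\tau_{z_2})\Delta(x)\cdot(G^{12})^{-1}
=\tau_{z_1}x\otimes1+1\otimes\tau_{z_2}x .
\]
The right side is unchanged when the labels $1$ and $2$ are exchanged, and
\eqref{eq:RDelta} follows.

Setting $z_1=z$ and $z_2=0$ in \eqref{eq:RDelta} and comparing powers of $z$ yields
\eqref{eq:intertwine}.

\emph{The Yang--Baxter equation.} Apply Lemma \ref{Lem:two} to each coordinate of the
homomorphism $U(\fw)\to Y_1$ given by Taylor expansion at $z_3$. We obtain
$R^{12}G^{13}G^{23}=G^{23}G^{13}R^{12}$, and likewise for every relabelling of $1,2,3$. Put
$P_{ijk}=G^{ij}G^{ik}G^{jk}$. The elements $G^{ij}$ and $G^{ik}$ commute, since $B$ is
commutative. Therefore
\[
P_{jik}R^{ij}=G^{ji}R^{ij}G^{ik}G^{jk}=P_{ijk},\qquad
P_{ikj}R^{jk}=G^{ik}G^{ij}G^{jk}=P_{ijk}.
\]
Using these two rules along the two ways of reversing $123$, we find
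\[
P_{321}R^{12}R^{13}R^{23}=P_{123}=P_{321}R^{23}R^{13}R^{12}.
\]
Cancel $P_{321}$, and rename $z_1-z_2$ and $z_2-z_3$ as $z_1$ and $z_2$. The result is
\eqref{eq:YBE}.
\end{proof}

\end{document}
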